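\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}
\begin{minipage}{0.84\textwidth}#2\end{minipage}\end{equation}}

\title{Global anomalies and anomaly interplay\\ for all compact connected gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global anomalies of four-dimensional Weyl fermions in any
representation of any compact connected group $G$, defined with a spin or a
spin-$G$ structure. We give a closed formula for the fifth bordism group,
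construct generators, and evaluate the $\eta$-invariant on each of them. The
bordism group can have elements of any order, but once local anomalies cancel
the fermion anomaly is always a sign. It vanishes if and only if four explicit
families of mod 2 conditions on the weights hold. Three of them generalise the
old and new $SU(2)$ anomalies and the anomaly of a trifundamental fermion. The
fourth is independent of these, and appears only without a spin structure. As a
consequence, local anomaly cancellation implies global anomaly cancellation
whenever $G$ has no pseudoreal irreducible representation. The anomaly interplay
found by Davighi and Lohitsiri is the case $G=U(2)$.
\end{abstract}

\section{Introduction}

Weyl fermions coupled to $SU(2)$ in four dimensions can have two global
anomalies. Witten's anomaly counts multiplets of isospin $2r+1/2$ modulo
2~\cite{Witten}. The anomaly of Wang, Wen and Witten counts those of isospin
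$4r+3/2$, and is seen when $-\mathbf 1\in SU(2)$ is identified with $(-1)^F$ and
spacetime is not spin~\cite{WWW}. Davighi and Lohitsiri showed that in a $U(2)$
theory both counts are forced to be even by the triangle anomalies, and that no
other global anomaly remains~\cite{DL1}. They later put such interplay, which
goes back to~\cite{EN}, in a general framework~\cite{DL2}.

It is tempting to think that these two anomalies account for every connected
gauge group. Bordism groups have been computed for many individual
groups~\cite{GEM,DGL,WW}, and Brennan and Intriligator extended the zero mode
count of~\cite{WWW} to large classes of pseudoreal spectra~\cite{BI}. The most
general result we know is due to Yuan~\cite{Yuan}. For an ordinary spin
structure, he shows that Witten's is the only global anomaly if the torsion of
$\pi_1(G)$ is cyclic. If it is not cyclic there can be more. An example is the
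trifundamental of $SU(2)^3/(\Z/2)^2$ (see Example 11.4 of~\cite{Yuan}, and the
earlier work credited there). The problem we address is to find all the
conditions, for all groups and representations, with or without a spin
structure.

Let $G$ be compact and connected. Let $K$ be $G$ itself in the spin case, and the
quotient of $G$ by the element identified with $(-1)^F$ in the spin-$G$ case.
Write the torsion subgroup of $\pi_1(K)$ as $\Gamma=\bigoplus_a\Z/n_a$, with the
$n_a$ prime powers. Our first goal is the bordism group, which we find to be
\begin{equation}\label{eq:bordism}
\Omega_5\cong(\Z/2)^{r}\oplus(\Z/2)^{\vartheta}\oplus\bigoplus_{a<b}\Z/\gcd(n_a,n_b).
\end{equation}
Here $r$ counts the factors $Sp(N)$, $N\geq1$, whose defining representation is
by itself an allowed fermion representation. The number $\vartheta$ is 1 if some
element of order two in $\Gamma$ does not lift to a loop in $G$, and is 0
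otherwise.\footnote{The spin case of \eqref{eq:bordism} should be compared with
\S11 and Appendices F and G of~\cite{Yuan}. We claim no priority where the two
overlap.}

A bordism group only bounds the possible anomalies. Our second and main goal is
to compute the anomaly of an arbitrary representation, including complex ones
whose local anomalies cancel only between different irreducible pieces.
\stmt{thm:main}{\underline{Theorem 1:} Suppose that the local anomalies of a set
of Weyl fermions cancel. Then the exponentiated $\eta$-invariant is $\pm1$ on
every closed five-manifold. It is identically 1 if and only if Conditions 1--4,
stated in \eqref{c1}, \eqref{c2}, \eqref{c3} and \eqref{c4}, hold. None of the
four follows from the other three.}
Each condition asks that a combination of Dynkin indices and dimensions be even.
Their form leads to a general version of the $U(2)$ interplay.
\stmt{thm:interplay}{\underline{Theorem 2:} If $G$ has no pseudoreal irreducible
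representation, then fermions that are free of local anomalies are free of global
anomalies, with a spin structure or with any spin-$G$ structure.}
Every $G$ embeds in a group of this kind with one more $U(1)$ factor, in the way
that $SU(2)$ embeds in $U(2)$.

In \S\ref{sec:review} we fix notation and recall how anomalies are computed on
mapping tori. We derive the conditions that come from spin manifolds in
\S\ref{sec:spin}, and those from non-spin manifolds in \S\ref{sec:nonspin}, where
we also discuss the interplay. In \S\ref{sec:cobordism} we show that the list is
complete. Two longer calculations are in the Appendices.

\section{Review of global anomalies and mapping tori}\label{sec:review}

\subsection*{Groups, fluxes and weights}

Fix a central element $z\in G$ with $z^2=1$, and put $K=G/\langle z\rangle$. If
$z=1$, a background is a spin structure and a $G$-bundle with connection. If
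$z\neq1$, the structure group is $(\Spin\times G)/\langle(-1,z)\rangle$, and $z$
must act as $-1$ on the fermion representation $R$. All fermions are left-handed
and have spin $1/2$.

Let $\mathbb T\subset K$ be a maximal torus and $\Lambda=\pi_1(\mathbb T)$ its
lattice of fluxes. Define $w:\Lambda\to\Z/2$ by the equation
$e^{2\pi i\lambda}=z^{w(\lambda)}$ in $G$, with $w=0$ if $z=1$. The weights $\mu$
of a fermion obey $\mu(\lambda)\in\Z+\frac12w(\lambda)$. The map $w$ descends to
$\pi_1(K)$, which is $\Lambda$ modulo the simple coroots $\alpha_i^\vee$. It thus
defines a class in $H^2(BK;\Z/2)$, which equals $w_2$ of spacetime in any
background. We regard $\Gamma$ as a subgroup of the centre of $\tilde K$, the
simply connected cover of $[K,K]$. An element $\gamma\in\Gamma$ of order two has a
unique representative of the form
\begin{equation}
\lambda_\gamma=\tfrac12\sum_{i\in I}\alpha_i^\vee ,
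\end{equation}
where $I$ is a set of nodes of the Dynkin diagram.

Let $\epsilon$ be the image of $-\mathbf 1$ under the principal homomorphism
$SU(2)\to\tilde K$. It is central, and it acts as $+1$ on real and $-1$ on
pseudoreal irreducible representations~\cite{Bourbaki}. We write $R_-$ for the
part of $R$ on which $\epsilon=-1$. Note that $R_-$ may contain complex
representations. Finally, for any representation $V$ put
\begin{equation}
\kappa_V(x,y)=\sum_{\mu\in V}\mu(x)\mu(y),
\end{equation}
with weights counted with multiplicity.

Local anomalies cancel when
\begin{equation}\label{eq:local}
\sum_{\mu\in R}P(\mu)=0\quad\text{for every linear or cubic form }P.
\end{equation}
For a closed five-dimensional background $X$ let $Z_R(X)=e^{2\pi i\xi}$, where
$\xi=\frac12(\eta+\dim\ker)$ for the Dirac operator coupled to $R$. Given
\eqref{eq:local}, the index theorem of~\cite{APS} makes $Z_R$ a character of the
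bordism group $\Omega_5$ of backgrounds. This character is the global
anomaly~\cite{DF,WY}. It is trivial if $R$ is real, and is a sign if $R$ is
pseudoreal.

\subsection*{Mapping tori}

Let $g$ be a symmetry of finite order of a background on a four-manifold $M$. Let
$X$ be the mapping torus glued with $(-1)^Fg$, and let $\Ind$ be the formal
difference of the spaces of zero modes of the two chiralities on $M$. For a
suitable orientation of $X$,
\begin{equation}\label{eq:det}
Z_R(X)=\det(g\,|\Ind).
\end{equation}
Indeed, the non-zero modes on $M$ give a symmetric spectrum on $X$. A zero mode of
chirality $\pm$ with $g=e^{2\pi i\theta}$ gives eigenvalues proportional to
$\pm(\Z+\frac12-\theta)$, and so adds $\pm\theta$ to $\xi$ modulo 1. This does not
use \eqref{eq:local}.

We will use two tools to evaluate \eqref{eq:det}. The first is the fixed point
formula~\cite{AS}. The trace of $g$ on $\Ind$ is zero if $g$ has no fixed point.
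If the fixed set is an oriented surface $\mathcal F$ with trivial normal bundle,
rotated through an angle $\phi$, then
\begin{equation}\label{eq:lef}
\tr(g\,|\Ind)=\pm\frac{\tr_R\big(g_{\mathcal F}\,\Phi(\mathcal F)\big)}{2i\sin(\phi/2)} .
\end{equation}
Here $g_{\mathcal F}$ is the gauge part of $g$ on $\mathcal F$, $\Phi(\mathcal F)$
is the flux, and the sign is fixed by the action on spinors. The second tool is
linear algebra. If $\tr g^k=0$ whenever $d\nmid k$, then the $d$th roots of an
eigenvalue $x$ of $g^d$ all have the same multiplicity, so
\begin{equation}\label{eq:induced}
\det g=\prod_x\big((-1)^{d-1}x\big)^{\mathrm{mult}(x)/d}.
\end{equation}

Most of our backgrounds lie in the Cartan subalgebra. On a simply connected $M$,
a homomorphism $\Phi:H_2(M)\to\Lambda$ with $w\circ\Phi=w_2(M)$ determines such a
background with harmonic curvature, uniquely up to gauge transformations. A
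weight $\mu$ has index
\begin{equation}\label{eq:index}
\ind(\mu)=\tfrac12\int_M\mu(\Phi)^2-\tfrac18\,\mathrm{sign}(M).
\end{equation}
Suppose that an orientation-preserving isometry $g$ obeys $\Phi\circ g=u\circ\Phi$
for an element $u$ of the Weyl group. By uniqueness, $g$ lifts to a symmetry of
the background that acts on the Cartan subalgebra by $u$. We may multiply the
lift by any constant element of the maximal torus. The mapping torus has
$H_2(X)=H_2(M)/(1-g)$, and $\Phi$ induces its flux $H_2(X)\to\pi_1(K)$.

\section{Gauge theory with a spin structure}\label{sec:spin}

The five-manifolds in this Section are spin. The conditions they give apply
whether or not $z=1$.

\subsection*{Instantons}

Let $\Delta$ be the set of nodes $i$ for which $\alpha_i\equiv w$ (mod 2) on
$\Lambda$. This says that $\alpha_i/2$ is an allowed fermion weight. All
$\alpha_i(\alpha_j^\vee)$ are then even, so $\alpha_i$ is the long simple root of a
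factor $Sp(N)$, and $\alpha_i/2$ is a weight of its defining representation $V_i$.
Thus $|\Delta|=r$. Let $X_i=S^4\times S^1$, with a unit instanton in the $SU(2)$
of $\alpha_i$ and with $g=(-1)^F$. Then \eqref{eq:det} gives Witten's condition.
\stmt{c1}{\underline{Condition 1:} $\frac12\kappa_R(\alpha_i^\vee,\alpha_i^\vee)$
is even for every $i\in\Delta$.}

\subsection*{Fluxes of order two}

Let $\gamma\neq\gamma'$ have order two in $\Gamma$, with $w(\gamma)=w(\gamma')=0$.
Take $M=\CP^1\times\CP^1$ with fluxes $\lambda_\gamma$ and $\lambda_{\gamma'}$, and
let $g$ be complex conjugation. We follow the zero mode count of~\cite{WWW,BI},
with a lift of $g$ that works for every representation.

Let $U_0$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
under the principal homomorphism. It represents the longest Weyl element $u_0$,
and $U_0^2=\epsilon$. The map $-u_0$ permutes the simple coroots and fixes
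$\gamma$, so $u_0\lambda_\gamma=-\lambda_\gamma$. We may therefore lift $g$ so
that its gauge part at one fixed point is $U_0$. At that point $g$ is a rotation
by $\pi$, which squares to $-1$ on spinors. Since $g^2$ is covariantly constant,
$g^2=-\epsilon$ everywhere.

Now $g$ exchanges the zero modes of weights with opposite fluxes, and a weight
with no flux has no zero mode. So the zero modes come in pairs, and each pair has
determinant $-g^2=\epsilon$. Hence
\begin{equation}\label{eq:half}
Z_R(X)=(-1)^{\ind(R_-)/2}.
\end{equation}
By \eqref{eq:index}, this is trivial precisely when the following holds.
\stmt{c2}{\underline{Condition 2:} $\frac12\kappa_{R_-}(\lambda_\gamma,\lambda_{\gamma'})$
is even for all distinct $\gamma,\gamma'\in\Gamma$ of order two with
$w(\gamma)=w(\gamma')=0$.}
The flux maps $H_2(X)=(\Z/2)^2$ isomorphically onto $\langle\gamma,\gamma'\rangle$.

\subsection*{Fluxes of higher order}

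Let $n>2$ be a prime power, and let $\gamma,\gamma'$ generate a subgroup
$\Gamma_0\cong(\Z/n)^2$ of $\Gamma$. We first reduce to special unitary groups, by a
device familiar from the study of almost commuting elements~\cite{BFM}. This
reduction makes no assumption on $w$.

Keep the nodes whose fundamental weights are non-trivial on $\Gamma_0$, and let
$L\subset\tilde K$ be the simply connected subgroup that they generate. Then
$\Gamma_0$ lies in the centre of $L$. Every simple group not of type $A$ has a
fundamental weight in its root lattice, so
\begin{equation}
L=\prod_s SU(n_s).
\end{equation}
Moreover $\Gamma_0$ maps onto the centre of each factor, since an image of order
$d<n_s$ would be killed by the $d$th fundamental weight. So $n_s$ divides $n$. We
work with $L/\Gamma_0$ in place of $K$, and represent $\gamma,\gamma'$ by
\begin{equation}
\lambda=\sum_sp_s\varpi_s,\qquad\lambda'=\sum_sq_s\varpi_s,\qquad
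\varpi_s=\mathrm{diag}(1,0,\dots,0)-\tfrac1{n_s},
\end{equation}
with $0\leq p_s,q_s<n_s$. Let $U\in L$ shift the basis vectors of each
$\mathbb C^{n_s}$ cyclically, with one minus sign if $n_s$ is even. Let $u$ be the
corresponding Weyl element. It fixes no non-zero vector of the Cartan subalgebra
of $L$, so we can put $\nu=(1-u)^{-1}\lambda$. To a weight $\mu$ we attach the
sequences
\begin{equation}
a_i=\mu(u^i\nu),\qquad b_i=\mu(u^i\lambda'),\qquad c_i=\mu(u^i\lambda)=a_i-a_{i+1},
\end{equation}
indexed by $i\in\Z/n$. Each sums to zero over any period.

The restriction of $R$ to $L$ is an integer combination of tensor products of the
fundamental representations $\wedge^k\mathbb C^{n_s}$, on each of which $\Gamma_0$
acts by $(-1)^w$. We call these products \emph{monomials}. Since \eqref{eq:det} is
multiplicative, it is enough to evaluate it on monomials.

For $n$ even, call a tensor factor \emph{large} if $n_s=n$ and $k$ is odd. Let $j$
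be the number of large factors in a monomial $V$. We will need three facts:
\begin{equation}\label{eq:large}
U^n=(-1)^j,\qquad j\neq1,\qquad
\kappa_V=\sum_sT_s\tr_s\ \text{ with }n^2\mid T_s\text{ if }j\geq3 ,
\end{equation}
where $\tr_s$ is the trace form of $\mathbb C^{n_s}$. The first is immediate. For
the second, $w$ vanishes on $\frac n2\Gamma_0$, and the large factors are exactly
those on which this subgroup acts non-trivially. For the third, the Dynkin index
of each tensor factor is multiplied by the dimensions of all the others, and the
dimension of a large factor is divisible by $n$.

Now assume $w(\gamma)=w(\gamma')=0$. Let $g$ rotate $S^3$ by $2\pi/n$ about a great
circle, and let $N$ be $S^3$ with a free orbit of $n$ small balls removed. Put
\begin{equation}
M=(S^1\times N)\cup(D^2\times\partial N).
\end{equation}
This is simply connected and has signature zero. Let $\Sigma_i=g^i\Sigma_0$ be the
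spheres of $\partial N$. Join a point of the axis to $\Sigma_0$ by an arc. Let
$D_0$ be the disc $(S^1\times\text{arc})\cup(D^2\times\text{endpoint})$, and let
$D_i=g^iD_0$. Then $H_2(M)$ is spanned by the $\Sigma_i$, with $\sum_i\Sigma_i=0$,
and by the cycles $\sum_ix_iD_i$ with $\sum_ix_i=0$. The only non-zero
intersections are $\Sigma_k\cdot\sum_ix_iD_i=x_k$. Choose the flux
\begin{equation}\label{eq:flux}
\Phi(\Sigma_i)=u^i\lambda',\qquad\Phi(D_i-D_{i+1})=u^i\lambda ,
\end{equation}
and lift $g$ so that its gauge part at a fixed point is $U$. The flux maps
$H_2(X)=(\Z/n)^2$ isomorphically onto $\Gamma_0$, and $\ind(\mu)=\sum_ia_ib_i$.

Every non-trivial power of $g$ fixes the same torus. Its homology class is
$g$-invariant, and therefore zero. So its self-intersection and its flux vanish,
and \eqref{eq:lef} gives $\tr g^k=0$ for $n\nmid k$. If $n$ is odd we can choose
the spin lift so that $g^n=1$, and then $Z_V(X)=1$ by \eqref{eq:induced}. If $n$
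is even then $g^n=-U^n$, and $Z_V(X)=(-1)^{j\ind(V)/n}$. Using
$(1-u)^{-1}+(1-u^{-1})^{-1}=1$, we find
\begin{equation}\label{eq:indn}
\tfrac1n\sum_{\mu\in V}\sum_ia_ib_i=\kappa_V(\nu,\lambda')=\tfrac12\kappa_V(\lambda,\lambda').
\end{equation}
If $j$ is odd then $j\geq3$, so this lies in $\frac n2\Z$ by \eqref{eq:large}, and
is even. Thus $Z_R(X)=1$ in all cases, and these manifolds impose no condition.

\section{Gauge theory without a spin structure}\label{sec:nonspin}

Now let $z\neq1$. Suppose first that $\gamma\in\Gamma$ has order two and
$w(\gamma)=1$. Take $M=\CP^2$ with flux $\lambda_\gamma$, and let $g$ be complex
conjugation, lifted using $U_0$. Every weight has half-integer, and so non-zero,
flux. The argument for \eqref{eq:half} applies unchanged, and gives the general
form of the new $SU(2)$ anomaly.
\stmt{c3}{\underline{Condition 3:}
$\frac14\kappa_{R_-}(\lambda_\gamma,\lambda_\gamma)-\frac1{16}\dim R_-$ is even for
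every $\gamma\in\Gamma$ of order two with $w(\gamma)=1$.}
Here $X$ is the Dold manifold, and the flux maps $H_2(X)=\Z/2$ onto
$\langle\gamma\rangle$.

There remains the case where $\gamma,\gamma'$ generate $\Gamma_0\cong(\Z/n)^2$, with
$n\geq4$ a power of two, $w(\gamma)=1$ and $w(\gamma')=0$. In
Appendix~\ref{app:eta} we construct a non-spin mapping torus whose flux maps
$H_2(X)$ isomorphically onto $\Gamma_0$. We show there that, given
\eqref{eq:local},
\begin{equation}\label{eq:fourth}
Z_R(X)=\begin{cases}
(-1)^{\frac14\kappa_R(\lambda_{2\gamma'},\lambda_{2\gamma'})}&n=4,\\
1&n\geq8.\end{cases}
\end{equation}
So just one more condition appears.
\stmt{c4}{\underline{Condition 4:} $\frac14\kappa_R(\lambda_{2\gamma'},\lambda_{2\gamma'})$
is even whenever $\gamma,\gamma'$ generate a subgroup $(\Z/4)^2$ of $\Gamma$ with
$w(\gamma)=1$ and $w(\gamma')=0$.}

\subsection{Interpretation of the four conditions}\label{sec:independence}

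Each condition can fail while the other three hold. An $SU(2)$ doublet violates
only Condition 1, and isospin $3/2$ with a spin-$SU(2)$ structure violates only
Condition 3. For Condition 2, take the trifundamental of $SU(2)^3/(\Z/2)^2$ with a
spin structure. Then $\Delta$ is empty and $R=R_-$. The fluxes
$\frac12(\alpha_1^\vee+\alpha_2^\vee)$ and $\frac12(\alpha_2^\vee+\alpha_3^\vee)$
give $\frac12\kappa_R=1$, which recovers the known anomaly.

For Condition 4, take $\tilde K=SU(4)\times SU(4)\times SU(2)$ and
\begin{equation}
\gamma=(i,1,-1),\quad\gamma'=(1,i,-1),\qquad
R=(\mathbf1,\mathbf6,\mathbf2)\oplus(\mathbf6,\mathbf1,\mathbf1).
\end{equation}
Let $G=\tilde K/\langle2\gamma,\gamma'\rangle$, which acts faithfully on $R$, and
let $z$ be the image of $\gamma$. There is no local anomaly, as $R$ is
self-conjugate. Conditions 1 and 3 are empty. The numbers in Condition 2 are 0
and 2. But $\frac14\kappa_R(\lambda_{2\gamma'},\lambda_{2\gamma'})=1$. This theory
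is therefore anomalous, although it is consistent on all spin manifolds, and
although no homomorphism $SU(2)\to G$ sends $-\mathbf 1$ to $z$.

The example also gives a check on Appendix~\ref{app:eta}. Drop the real summand,
and project to $PSU(4)\times SO(3)$ by forgetting the first factor. This quotient
does have two Dold manifolds, with fluxes $(1,-1)$ and $(-1,-1)$. By comparing the
linking forms of \S\ref{sec:cobordism}, one sees that $X$ becomes bordant to their
union. For $(\mathbf6,\mathbf2)$, the numbers in Condition 3 are
$\frac34-\frac34=0$ and $\frac74-\frac34=1$. Their sum is odd, in agreement with
\eqref{eq:fourth}.

\subsection{The anomaly interplay}\label{sec:interplay}

Conditions 2, 3 and 4 have a common form. In each case there is a Cartan
background on a four-manifold, with index $f(\mu)$, such that
$f(V)=\sum_{\mu\in V}f(\mu)$ is even for every fermion representation $V$, and
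such that the condition reads
\begin{equation}\label{eq:common}
f(R_-)\equiv0\pmod4 .
\end{equation}
For Conditions 2 and 3 this is how they were derived. For Condition 4 it is shown
at the end of Appendix~\ref{app:eta}.

Suppose that $G$ has no pseudoreal irreducible representation. Then $\Delta$ is
empty, because each $V_i$ is pseudoreal. Also, $\epsilon$ is a square in the centre
of $G$. Otherwise some $\pm1$-valued character of the centre would be $-1$ on
$\epsilon$. The unique minuscule representation with this central character would
be self-conjugate, and hence pseudoreal.

So let $e^{2\pi iy}$ be a central square root of $\epsilon$, and let $R_k$ be the
part of $R$ on which it acts as $i^k$. Then $R_-=R_1\oplus R_3$. Since each
$f(\mu)$ is an integer and each $f(R_k)$ is even,
\begin{equation}\label{eq:phase}
\exp\Big(2\pi i\sum_{\mu\in R}\mu(y)f(\mu)\Big)=\prod_{k=0}^3i^{kf(R_k)}=(-1)^{f(R_-)/2}.
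\end{equation}
By \eqref{eq:index}, $\mu(y)f(\mu)$ is the sum of a cubic and a linear form. The
left-hand side is thus 1 when local anomalies cancel, and \eqref{eq:common}
follows. This deduces Theorem 2 from Theorem 1.

An arbitrary $G$ is a subgroup of
\begin{equation}
G^c=\frac{G\times U(1)}{\langle(\epsilon,-1)\rangle},
\end{equation}
and $R$ extends to $G^c$ if we give odd charges to $R_-$ and even charges to the
rest. In $G^c$ we have $\epsilon=(1,i)^2$, so there are no pseudoreal irreducible
representations. If the local anomalies of $G^c$ cancel, then all four conditions
for $G$ hold. More precisely, \eqref{eq:phase} identifies each sign in Conditions
2--4 with the perturbative anomaly under a $U(1)$ rotation by $\pi/2$. For
$G=SU(2)$ we have $G^c=U(2)$, and this is the mechanism found in~\cite{DL1}.

\section{Cobordism and the absence of further anomalies}\label{sec:cobordism}

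It remains to prove that our mapping tori generate $\Omega_5$. We construct
enough invariants to distinguish them, and then count.

Let $\hat\Gamma=\mathrm{Hom}(\Gamma,\Q/\Z)$, and regard $w$ as an element of
$\hat\Gamma$ with values $0$ and $\frac12$. Each $x\in\hat\Gamma$ extends to a
class $\tilde x\in H^2(BK;\Q/\Z)$, whose Bockstein $W_x\in H^3(BK;\Z)$ depends only
on $x$. The characteristic number
\begin{equation}
\ell_X(x,y)=\int_X\tilde x\cup W_y\in\Q/\Z
\end{equation}
is the linking number of the torsion cycles dual to $W_x$ and $W_y$. Since $BK$
is simply connected, surgery on circles makes $X$ simply connected. A torsion
2-cycle $t$ then has self-linking $\frac12w_2(t)$~\cite{Wall,Barden}. So $\ell_X$
belongs to the group
\begin{equation}
\mathcal L=\{\,\ell:\hat\Gamma\times\hat\Gamma\to\Q/\Z\ \text{bilinear}\ :\
\ell(x,x)=\ell(w,x)\ \text{for all }x\,\}.
\end{equation}
Polarising the constraint shows that these forms are skew-symmetric. Together
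with the signs $Z_{V_i}(X)$ for $i\in\Delta$, we obtain a homomorphism
\begin{equation}\label{eq:map}
\Omega_5\longrightarrow(\Z/2)^r\oplus\mathcal L .
\end{equation}

We claim that the mapping tori of \S\S\ref{sec:spin}--\ref{sec:nonspin} map to
generators of the right-hand side. The $X_i$ generate the first summand. For the
second, choose a basis $\gamma_a$ of $\Gamma$, with orders $n_a$, such that
$w(\gamma_a)=0$ for $a>1$. To arrange this, let $\gamma_1$ have least order among
the basis elements with $w\neq0$, if there are any, and add it to the other such
elements. Let $\ell_{ab}$ be the components of $\ell$ in the dual basis.

For $a<b$, the component $\ell_{ab}$ lies in a cyclic group of order
$n=\gcd(n_a,n_b)$. The diagonal components obey
$\ell_{aa}=w(\gamma_1)\frac{n_1}2\ell_{1a}$ and $2\ell_{aa}=0$. So $\ell$ is
determined by the $\ell_{ab}$ with $a<b$ and by $\ell_{11}$. The latter vanishes
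unless $n_1=2$ and $w(\gamma_1)=1$, which is the case $\vartheta=1$.

Given $a<b$ with $n>1$, put $\gamma=\frac{n_a}n\gamma_a$ and
$\gamma'=\frac{n_b}n\gamma_b$, so that $w(\gamma')=0$. Unless $n=2$ and
$w(\gamma)=1$, we have constructed an $X$ with
$H_2(X)\cong\langle\gamma,\gamma'\rangle$. Its form $\ell_X$ has components only in
the directions $a$ and $b$, and $\ell_{aa}=0$. The linking form of $X$ is
non-singular by Poincar\'e duality, so $\ell_{ab}$ has order exactly $n$. The
excluded case occurs only if $\vartheta=1$. Then the Dold manifold with flux
$\gamma_1$ supplies $\ell_{11}=\frac12$, and the one with flux $\gamma_1+\gamma'$
supplies $\ell_{11}=\ell_{1b}=\frac12$. This proves the claim, and identifies
$\mathcal L$ with the last two summands of \eqref{eq:bordism}.

In Appendix~\ref{app:bordism} we show that
\begin{equation}\label{eq:bound}
|\Omega_5|\leq2^r|\mathcal L| .
\end{equation}
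Hence \eqref{eq:map} is an isomorphism. This proves \eqref{eq:bordism}, and shows
that our mapping tori generate $\Omega_5$. On each of them $Z_R$ is either 1 or the
sign in one of Conditions 1--4. With the examples of \S\ref{sec:independence},
this completes the proof of Theorem 1.

For $SU(2)$ and $U(2)$, Eq.~\eqref{eq:bordism} gives $\Z/2$ and $0$ with a spin
structure, and $(\Z/2)^2$ and $\Z/2$ without one, as in~\cite{DL1}. For
$PSU(n)\times PSU(n)$ with a spin structure it gives $\Z/n$. The fermion anomaly is
nevertheless at most a sign, and is trivial for odd $n$. If $\Gamma$ is cyclic,
only Condition 1 and at most one instance of Condition 3 remain. This recovers
the spin result of~\cite{Yuan} and extends it to spin-$G$ structures.

\appendix

\section{Spin-$G$ bordism}\label{app:bordism}

We prove \eqref{eq:bound} by choosing a generic adjoint scalar field, which breaks
$K$ to $\mathbb T$ away from monopole worldsheets. This is 't~Hooft's abelian
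projection~\cite{tH}, used in the manner of the Smith exact
sequence~\cite{HKT,Smith}. All bordism groups below are spin bordism groups
twisted by $w$, unless another twist is displayed. We use the fact that the
differentials $d_2$ out of the bottom two rows of the Atiyah--Hirzebruch spectral
sequence are dual to $\mathrm{Sq}^2$ plus multiplication by the twist, preceded on
the bottom row by reduction mod 2~\cite{Teichner}.

\subsection*{Reduction to monopoles}

First, $\Omega_5(B\mathbb T)=0$. If $w\neq0$, this is the spin$_c$ bordism group of
the classifying space of a smaller torus. It vanishes because that space has only
even cells and $\Omega^{\Spin_c}_{1,3,5}=0$. If $w=0$, the only term of total degree
five is $H_4(B\mathbb T;\Z/2)$. It does not survive, because the kernel of
$\mathrm{Sq}^2$ on $H^4$ consists of squares, and so equals $\mathrm{Sq}^2H^2$.

The group $\Omega_5=\Omega_5(BK)$ is finite, since $BK$ has no rational homology in
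odd degrees. It therefore injects into the torsion subgroup of
$\Omega_5(BK,B\mathbb T)$.

Replace $BK$ by the total space of its adjoint bundle, and stratify this space by
the faces of the Weyl chamber. The stratum for a set of nodes $I$ is homotopy
equivalent to $BK_I$, where $K_I$ is the centraliser of the face. Its normal bundle
is the adjoint bundle of $[K_I,K_I]$. The open stratum is $B\mathbb T$. The
codimension is 3 for a single node, 6 for two orthogonal nodes, and at least 8
otherwise. The normal bundle for node $i$ has $w_2=\alpha_i$ mod 2. By
transversality and the exact sequence of a triple,
\begin{equation}
\Omega_5(BK,B\mathbb T)=\mathrm{coker}\Big(\bigoplus_{i<j,\ \alpha_i\perp\alpha_j}\Z
\xrightarrow{\ \partial\ }\bigoplus_i\Omega_2(BK_i;t_i)\Big),
\end{equation}
where $t_i=w+\alpha_i$ mod 2.

We have $\pi_2(BK_i)=\Lambda/\Z\alpha_i^\vee$. If $t_i\neq0$, the spectral sequence
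gives $\Omega_2(BK_i;t_i)=\ker t_i/\Z\alpha_i^\vee$, represented by spheres with
flux. If $t_i=0$, that is if $i\in\Delta$, there is a further summand
$\Omega_2^{\Spin}=\Z/2$.

The generator for the pair $i,j$ is a product of two 3-balls in
$\mathfrak{su}(2)_i\oplus\mathfrak{su}(2)_j$. Its boundary meets stratum $i$ in a
sphere with flux $\alpha_j^\vee$, and stratum $j$ in a sphere with flux
$\alpha_i^\vee$. The signs are opposite, since exchanging the two balls reverses
orientation. So $\Omega_5(BK,B\mathbb T)=(\Z/2)^r\oplus A$, where $A$ is the group
of tuples $(\lambda_i)$ with $\lambda_i\in\ker t_i$, modulo the relations
\begin{equation}\label{eq:relations}
[\alpha_i^\vee]_i=0,\qquad[\alpha_j^\vee]_i=[\alpha_i^\vee]_j\quad(\alpha_i\perp\alpha_j).
\end{equation}
Here $[\lambda]_i$ denotes $\lambda$ placed in the $i$th slot.

\subsection*{The torsion subgroup}

A torsion element of $A$ is a rational combination of the relations
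\eqref{eq:relations}. So $\lambda_i=\sum_jn_{ij}\alpha_j^\vee$ with rational
coefficients, where $n_{ij}=-n_{ji}$ for $i\neq j$ and $n_{ij}=0$ for adjacent
nodes. The element is zero exactly when all the $n_{ij}$ are integers. We have
$\alpha_i(\lambda_i)=2n_{ii}$, so the constraint $t_i(\lambda_i)=0$ reads
\begin{equation}\label{eq:diag}
n_{ii}\equiv\tfrac12w(\lambda_i)\pmod1 .
\end{equation}
In particular, the matrix $n_{ij}$ is skew-symmetric modulo 1.

Define a $\Q/\Z$-valued form on the weight lattice of $\tilde K$ by
$\ell(\omega_i,\omega_j)=n_{ij}$, where the $\omega_i$ are the fundamental weights.
Each $\lambda_i$ represents an element of $\Gamma$, so
$\ell(\omega_i,x)=x(\lambda_i)$ depends only on the image of $x$ in $\hat\Gamma$. By
skew-symmetry, $\ell$ descends to $\hat\Gamma\times\hat\Gamma$. Eq.~\eqref{eq:diag}
says that $\ell(x,x)=\ell(w,x)$ for $x=\omega_i$. Both sides are additive in $x$, so
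$\ell\in\mathcal L$. The torsion of $A$ thus injects into $\mathcal L$, which proves
\eqref{eq:bound}.

\section{The non-spin mapping torus of order $n$}\label{app:eta}

In this Appendix $n=2n'\geq4$ is a power of two, $w(\gamma)=1$ and $w(\gamma')=0$.
We use the notation of \S\ref{sec:spin}, so that now $b_i\in\Z$ and
$c_i\in\Z+\frac12$. A statement in square brackets stands for 1 if it is true and
0 if it is false.

\subsection*{Construction}

Write $(\zeta_1,\zeta_2)$ for a point of $S^3\subset\mathbb C^2$. Divide
$\mathbb R\times S^3$ by $(\theta+1,\zeta_1,\zeta_2)\sim(\theta,\zeta_1,-\zeta_2)$,
and let
\begin{equation}
g(\theta,\zeta_1,\zeta_2)=(\theta+1/n',\bar\zeta_1,\bar\zeta_2).
\end{equation}
This isometry has order $n$. The element $h=g^{n'}$ is a rotation by $\pi$ about
the torus $\mathcal F=\{\zeta_2=0\}$. No other non-trivial power of $g$ has fixed
points.

On the halves $\pm\mathrm{Im}\,\zeta_1\geq0$, use the coordinates
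$(\theta,\zeta_1,e^{\mp i\pi\theta}\zeta_2)$. Each half is then $S^1\times D^3$, and
$g$ exchanges them by a product map. They are glued along $S^1\times S^2$ by one
full rotation of $S^2$. Choose a generic circle $S^1\times\mathrm{pt}$ in the upper
half. Let $M$ be the result of surgery on its $n$ images under $g$, with the
product framings. It is simply connected, has signature zero, and inherits the
action of $g$.

Define the spheres $\Sigma_i$ and discs $D_i$ as in \S\ref{sec:spin}, with the
discs ending on the invariant circle $C=\{(\zeta_1,\zeta_2)=(1,0)\}$. Even labels
lie in one half and odd labels in the other. The group $H_2(M)$ and the action of
$g$ on it are as before. The full rotation has two effects. It gives the sphere
$D_0-D_1$ a normal bundle of degree $\delta=\pm1$. Also, when the two annuli making
up $\mathcal F$ are pushed onto $S^1\times S^2$, they together sweep out $S^2$
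once. Thus
\begin{equation}
\Big(\sum_ix_iD_i\Big)^2=\delta\Big(\sum_{i\text{ even}}x_i\Big)^2,\qquad
[\mathcal F]=\pm\sum_{i\text{ even}}\Sigma_i ,
\end{equation}
and the other intersections are unchanged. In particular $w_2(\Sigma_i)=0$ and
$w_2(D_i-D_{i+1})=1$. So \eqref{eq:flux} again defines a background, with
$H_2(X)\cong\Gamma_0$. Put $H=\sum_{i\text{ even}}u^i\lambda'$. Inverting the
intersection form gives
\begin{equation}
\ind(\mu)=\sum_{i=0}^{n-1}a_ib_i-\frac\delta2B^2,\qquad
B=\mu(H)=\sum_{i\text{ even}}b_i .
\end{equation}

Normalise the lift of $g$ as follows. At a point $p\in C$, the action of $g$
followed by parallel transport back along $C$ should have gauge part $U$. The
curvature integral over $D_0$ is $\nu$, since that over $D_1$ is $u$ times it and
the difference is $\lambda$. Orient the $D_i$ so that the gauge holonomy around $C$
is $e^{2\pi i\nu}$. Then $h$ acts at $p$ by $e^{2\pi i\nu}U^{n'}$, times a spin
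lift of the rotation by $\pi$ that does not depend on the gauge data. Since
$a_{n'}-a_0\in\Z$, on a weight of a monomial we have
\begin{equation}\label{eq:h2}
g^n=h^2=-(-1)^je^{4\pi ia_0}.
\end{equation}

\subsection*{The contribution of one orbit}

A monomial $V$ has a basis of weight vectors $v$, labelled by one subset of
$\Z/n_s$ for each tensor factor. The element $U$ permutes them up to sign. Let
$\cO$ be an orbit, of length $m$. The sequences $a_i,b_i,c_i$ have period $m$, and
$m$ is even because the $c_i$ sum to zero. Fix $v\in\cO$ and put
\begin{equation}
\beta=\frac mnB\in\Z,\qquad J=\sum_{i=0}^{m-1}a_ib_i,\qquad
\cI=\frac mn\ind(v)=J-\frac\delta2B\beta .
\end{equation}
Write $e^{2\pi i\xi_\cO}$ for the contribution of $\cO$ to \eqref{eq:det}.

If $m=n$, then \eqref{eq:induced} and \eqref{eq:h2} give $\xi_\cO$ at once. If
$m<n$, then $V$ has no large factor, and $U^{n'}v=\varsigma v$. The sign is
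$\varsigma=(-1)^{\sum k}$, where the sum is over the tensor factors
$\wedge^k\mathbb C^{n_s}$ with $n_s=n'$. (For $n_s=n$, the matrix $U^{n'}$ fixes each
$e_i\wedge e_{i+n'}$.) On the zero modes of $v$, the eigenvalues of $h$ are
$\pm ie^{2\pi ia_0}$. By \eqref{eq:lef} its trace is
$\sigma\varsigma e^{2\pi ia_0}B/2i$, where the sign $\sigma$ does not depend on the
gauge data. Summed over $\cO$, the two eigenvalues therefore have multiplicities
$n'(\cI\mp\frac12\sigma\varsigma\beta)$. Applying \eqref{eq:induced} with $d=n'$, we
obtain, modulo 1,
\begin{equation}\label{eq:xi}
\xi_\cO\equiv2a_0\cI+\begin{cases}\frac12j\,\cI&m=n,\\[2pt]
\frac14\sigma\varsigma\beta&m<n.\end{cases}
\end{equation}

This derivation did not use the independence of $\gamma$ and $\gamma'$. So we can
find $\sigma$ from the real representation $(\mathbf2,\mathbf2)$ of $SU(2)^2$, with
$(p,q)=(0,1)$ and $(1,1)$. It has two orbits, with $m=2$, $\varsigma=1$,
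$a_0=\frac14$, and $b_0=1$ or $0$. The total $\frac14(1-\delta n'+\sigma)$ must be an
integer. Hence
\begin{equation}\label{eq:sigma}
\sigma=+1\ \text{ for }n=4,\qquad\sigma=-1\ \text{ for }n\geq8 .
\end{equation}

We next separate off a local anomaly. Write $a_i=a_0+d_i$, with $d_i\in\Z+i/2$.
Over one period, the $b_i$ with even $i$ sum to $\beta$ and those with odd $i$ sum
to $-\beta$. It follows that, modulo 1,
\begin{equation}
J\equiv\frac\beta2,\qquad
\sum_{i<m}a_i^2b_i\equiv2a_0J-\frac\beta4,\qquad
\frac B2\sum_{i<m}(-1)^ia_ib_i\equiv a_0B\beta+\frac B2(J+\beta).
\end{equation}
Let $P$ be the cubic form $a_0^2b_0-\frac\delta2a_0b_0B$. Moving along the orbit
shifts the sequences and alternates the sign of $B$, so these congruences give
\begin{equation}
2a_0\cI\equiv\sum_{\cO}P+\tfrac14\beta(1+B)^2+\tfrac\delta2B\,\cI\pmod1 .
\end{equation}
If $m=n$, then $\beta=B$ and $\cI\in\Z$. If $m<n$, then $B$ is an even multiple of
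$\beta$, and $\cI\equiv\beta/2$ modulo 1. Substituting in \eqref{eq:xi} and summing
over orbits, we find
\begin{equation}\label{eq:N}
2\xi\equiv2\sum_{\mu\in V}P(\mu)+N_1+N_2+N_3\pmod2,
\end{equation}
where
\begin{equation}
N_1=\sum_\cO[B\equiv2\bmod4],\quad
N_2=[\sigma\varsigma=1]\sum_{\cO:\,m<n}\beta,\quad
N_3=\sum_{\cO:\,m=n}(B+j)\ind(v).
\end{equation}

\subsection*{Summing over orbits}

Let $u_e$ shift the even elements of each $\Z/n_s$ by two and fix the odd ones, and
let $u_o$ do the opposite. They permute the basis of $V$, preserve $B$, and satisfy
$u_eu_o=u^2$. Together with $u$ they define an action of the group
$\mathcal P=\Z/n'\wr\Z/2$, of order $n^2/2$. An element $u_e^ku_o^l$ fixes $v$ only
if both factors do. If a power of $u_e$ or $u_o$ of order $d$ fixes $v$, then $d$
divides $B$.

\emph{The terms $N_1$ and $N_2$.} Only orbits with $B\neq0$ contribute. These
correspond to $u^2$-orbits with $B>0$, which $u_e$ permutes without changing $B$ or
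$m$. Modulo 2 we need only count the orbits that $u_e$ preserves. If
$u_ev=u^{2k}v$, then $u_e^{k-1}$ and $u_o^k$ fix $v$. One of the two exponents is
odd, so $u_e$ or $u_o$ fixes $v$, and $n'$ divides $B$.

For such an orbit, $\beta$ can be odd only if $m=2$, and $B\equiv2$ mod 4 is
possible only if $n=4$. For $n=4$, the orbits of this kind with $m=4$ make an even
contribution to $N_1$. Indeed, each contains two vectors that are fixed by $u_e$
and not by $u_o$. Such vectors exist only if there is a large factor, and hence two
of them. Applying $u_o$ to these two factors separately gives a free action of
$(\Z/2)^2$ on these vectors, which preserves $B$.

Let $N_0$ be the number of orbits with $m=2$ and $b_0$ odd. Using \eqref{eq:sigma},
we have shown that
\begin{equation}
N_1+N_2\equiv\big([n=4]+[\sigma\varsigma=1]\big)N_0\equiv[\varsigma=-1]N_0\pmod2 .
\end{equation}
Orbits with $m=2$ exist only if every tensor factor has $k=n_s/2$. For $n\geq8$
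this forces $\varsigma=1$. For $n=4$ it makes $V$ a product of $t$ factors, each a
$\mathbf6$ or a $\mathbf2$, and $\varsigma=-1$ when the number of doublets is odd.
The $2^t$ vectors with $m=2$ then have $b_0=\frac12\sum\pm q$, summed over the
factors. If some $q$ is odd, then $N_0=2^{t-2}$. If all are even, then $N_0$ is $0$
or $2^{t-1}$, and it is $0$ for a single doublet, which has $q=0$. Therefore
\stmt{eq:exception}{$N_1+N_2$ is odd exactly when $n=4$ and
$V=\mathbf6\otimes\mathbf2$, with both values of $q$ odd.}

\emph{The term $N_3$.} If $j$ is odd, all orbits are free. By \eqref{eq:indn},
\begin{equation}
\sum_\cO\ind(v)=\tfrac12\kappa_V(\lambda,\lambda')-\tfrac\delta{2n}\kappa_V(H,H).
\end{equation}
We have $\tr_sH^2=q_s^2n^2/4n_s$. By \eqref{eq:large}, the two terms lie in
$\frac n2\Z$ and $\frac{n^2}8\Z$, so both are even. We may thus drop $j$ from
$N_3$, and sum only over vectors with $B$ odd.

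The group $\mathcal P$ acts freely on these vectors. The reflection $i\mapsto-i$ of
each $\Z/n_s$ also permutes them, and replaces $(a_i,b_i)$ by $(-a_{1-i},b_{-i})$.
So the indices of $v$ and of its reflection add up to the $\mathcal P$-invariant
integer $Q=\sum_{i<n}c_ib_i-\delta B^2$. Hence
\begin{equation}
N_3\equiv\frac1{2n}\sum_{v:\,B\text{ odd}}Q=\frac n4\sum_{\mathcal P\text{-orbits},\ B\text{ odd}}Q ,
\end{equation}
which is even for $n\geq8$.

For $n=4$, consider the integer-valued, $\mathcal P$-invariant cubic form
$P'=B\sum_i(-1)^ic_ib_i$. If $B$ is odd, then $P'\equiv Q$ modulo 2. A free
$\mathcal P$-orbit with $B$ even has $P'$ even. Any other orbit has $B=0$, or
contains a vector fixed by $u_e$. For that vector
$P'=-b_0(b_1-b_3)(c_1-c_3)$, and both brackets are even integers. If the orbit has
length two they vanish, and otherwise it has length four. So every orbit with $B$
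even makes an even contribution to $\frac18\sum P'$, and
\begin{equation}
N_3\equiv\tfrac18\sum_{\mu\in V}P'(\mu)\pmod2 .
\end{equation}

Now add up the monomials in $R$. By \eqref{eq:local}, the sums of $P$ and $P'$
vanish. So $Z_R(X)=1$ for $n\geq8$, while for $n=4$ it counts the monomials
\eqref{eq:exception} modulo 2.

\subsection*{Two forms of Condition 4}

Let $n=4$. For a monomial $V$, consider
\begin{equation}
\chi(V)=\tfrac14\kappa_V(\lambda_{2\gamma'},\lambda_{2\gamma'}),\qquad
f(V)=\kappa_V(\lambda,H)+\tfrac12\kappa_V(H,H).
\end{equation}
The second is the index on $\CP^2\#\overline{\CP^2}$ with fluxes $\lambda+H$ and
$\lambda$. Both are sums over the tensor factors. If $d$ is the product of the
dimensions of the other factors, the contributions are
\begin{center}
\begin{tabular}{c|ccc}
 & $\mathbf4$ or $\bar{\mathbf4}$ & $\mathbf6$ & $\mathbf2$\\\hline
$\chi$ & $\frac14d\,[q\text{ odd}]$ & $\frac12d\,[q\text{ odd}]$ & $0$\\[2pt]
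$f$ & $\frac12d\,q(p+q)$ & $d\,q(p+q)$ & $d\,q(p+q)$
\end{tabular}
\end{center}
Recall that $j\neq1$, and that $\gamma$ and $\gamma'$ act on $V$ as $-1$ and $+1$.
\begin{itemize}
\item A single factor is a $\mathbf6$ or a $\mathbf2$ with $q$ even. Then $\chi=0$
and $f$ is even, with $f=0$ for the doublet.
\item Two factors have values of $q$ of equal parity. If they have equal dimension,
then $\chi$ and $f$ are even. Otherwise $V=\mathbf6\otimes\mathbf2$, and the values
of $p$ have opposite parity. Then $\chi\equiv f/2\equiv q$ modulo 2.
\item With three or more factors, $\chi$ and $f/2$ are both even.
\end{itemize}
So $\chi$ is an integer, and it is odd exactly for the monomials
\eqref{eq:exception}. This proves \eqref{eq:fourth}.

Let $\epsilon_L$ be $-\mathbf1$ in every factor of $L$. The list also shows that
$f$ is always even, and that $\chi(R)$ agrees modulo 2 with $f/2$ evaluated on the
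part of $R$ where $\epsilon_L=-1$. To obtain \eqref{eq:common} we must replace
$\epsilon_L$ by $\epsilon$. It suffices to find a homomorphism $SU(2)\to\tilde K$
that commutes with $L$ and sends $-\mathbf1$ to $\epsilon\epsilon_L$. Each joint
eigenspace with $\epsilon\neq\epsilon_L$ is then twice a representation of $L$, and
makes an even contribution to $f/2$.

We construct this homomorphism in each simple factor of $\tilde K$. If $\Gamma_0$
has trivial image in the factor, use the principal $SU(2)$. If it has non-trivial
image in $SU(N)$, $Sp(N)$ or $E_7$, then $\epsilon_L=\epsilon$ there, and we use the
trivial map. This leaves $\Spin(N)$ with $N\geq7$, where $\epsilon=-1$ for
$N\equiv3,4,5,6$ mod 8 and $\epsilon=1$ otherwise. If the image of $\Gamma_0$ is
$\{\pm1\}$, then $L$ contributes $\Spin(3)$ or $\Spin(4)$, and $\epsilon_L=-1$. We
use a commuting $\Spin(3)$ or the trivial map, as required. In the remaining cases
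$N$ is even, and $L$ contributes all but some of the $SU(2)$ factors of
$\Spin(4)^{N/4}$ or $\Spin(4)^{(N-6)/4}\times\Spin(6)$. The product of the elements
$-\mathbf1$ of all the simple factors of this group is $\epsilon$. So the diagonal
of the omitted $SU(2)$ factors has the required property.

\end{document}
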